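\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hc}{\mathbin{\hat{\circ}}}

\begin{document}

\title[Frobenius algebra-valued prepotentials]
{Frobenius algebra-valued prepotentials: a proof by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The flat coordinates in the prepotential of a Frobenius manifold $\M$ may be given values in a Frobenius algebra $\A$. Strachan and Zuo proved that the trace of the resulting function is the prepotential of $\M\otimes\A$, and that the same operation preserves the axioms of a Topological Quantum Field Theory.

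A short proof of both theorems is given here. The axioms are first written so as to be linear in all of their scalar-valued data. One then substitutes algebra-valued variables and takes the trace, and no calculation with the WDVV equations remains to be done.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum cohomology of the projective line is the family of multiplications
\begin{equation}\label{P1}
x\circ_t y=\left(x^1y^1+\exp(t^2)\,x^2y^2\,,\ x^1y^2+x^2y^1\right)
\end{equation}
on vectors with two components. Its associativity is checked by multiplying out brackets, and for this the symbols need not stand for numbers: commuting matrices will do equally well. The aim of this note is to show that the two main theorems of Strachan and Zuo \cite{SZ} require little more than this observation.

The whole argument consists of the two steps
\[
\left\{\begin{array}{c}\text{axioms}\\ \text{on }\M\end{array}\right\}
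\xrightarrow{\ \text{substitute}\ }
\left\{\begin{array}{c}\text{the same identities in}\\ \A\text{-valued variables}\end{array}\right\}
\xrightarrow{\ \text{trace}\ }
\left\{\begin{array}{c}\text{axioms}\\ \text{on }\M\otimes\A\end{array}\right\}.
\]
They are carried out for Frobenius manifolds in Section \ref{secFM}. Write $\hat f$ for the function obtained from an analytic function $f$ by letting each flat coordinate take values in $\A$.

\begin{Mthm}{\rm(\cite{SZ}; Theorem \ref{thmA} below)}
Suppose that $\M$ is a Frobenius manifold with analytic prepotential $F$, and that $\A$ is a Frobenius algebra with trace form $\omega$, regarded as a trivial Frobenius manifold. Then
\[
F^\A=\omega(\hat F)
\]
is the prepotential of a Frobenius manifold, and this manifold is $\M\otimes\A$.
\end{Mthm}

The obstacle to a proof is that the WDVV equations are quadratic in $F$, whereas $\omega$ is not multiplicative. In \cite{SZ} the equations for $F^\A$ are expanded in a basis $e_i$ of $\A$, and the products of traces are merged by the identity
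\begin{equation}\label{merge}
\sum_i\omega(a\,e_i)\,\omega(e^i\,b)=\omega(ab)\,,
\end{equation}
where $e^i$ is the dual basis for the form $\omega(ab)$. The outcome is matched with the lifted equations for $F$, multiplied by four basis elements. The unity and the Euler field are handled separately. More recently Carlet, Makris and Shadrin \cite[\S2]{CMS} have lifted partial cohomological field theories to $\A$, checking the axioms in turn (the gluing axiom by \eqref{merge}), and have shown that the potential lifts by the same formula. This yields the theorem for formal series, once the Kontsevich--Manin correspondence \cite{KM,KMK} has been used to convert $F$ into cohomology classes on the moduli spaces of curves.

Here the obstacle is avoided. If the multiplication is kept as a separate piece of data, rather than being expressed through $F$, then the axioms fall into two groups. Those in the first are vector-valued and involve neither $F$ nor the metric, so no trace has to be taken. Those in the second are \emph{linear} in $F$ and the metric jointly, so the trace passes through them. The proof therefore treats all the axioms at once. It uses no basis of $\A$, no inverse of the new metric, no identity such as \eqref{merge} and no moduli spaces.

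In Section \ref{secTQFT} the same two steps are applied on the big phase space.

\begin{Mthm}{\rm(\cite{SZ}; Theorem \ref{thmB} below)}
If the prepotentials $\F_g$, $g\geq0$, obey the string equation, the dilaton equation and the genus-zero topological recursion relation, then so do the prepotentials $\F^\A_g=\omega(\hat\F_g)$, with the lifted string and dilaton vector fields.
\end{Mthm}

Only the arrangement of the proof is claimed as new. The lift, its product and differentiation rules (reproved in Lemma \ref{lift}) and the idea of lifting a scalar identity all appear in \cite{SZ}. Evaluating functions on a local algebra goes back to Weil \cite{We}. It was applied to tensors and connections by Morimoto \cite{Mo}, and combined with a Frobenius form by Shurygin \cite{Sh}. For the dual numbers it gives the complete lift of Yano and Kobayashi \cite{YK}, which Della Vedova, Lorenzoni and Savoldi \cite{DLS} applied to Frobenius manifolds.

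\section{Frobenius manifolds and tensor products}\label{secFM}

\subsection{Definitions}

Throughout, $\K$ is $\mathbb{R}$ or $\mathbb{C}$, and repeated Greek indices are summed.

\begin{de}
A \emph{Frobenius algebra} is a finite-dimensional commutative associative $\K$-algebra $\A$ with unity $1$, together with a linear form $\omega$ for which the bilinear form $\omega(ab)$ is non-degenerate. We identify $\K$ with $\K1\subset\A$.
\end{de}

As in \cite{SZ}, we work in flat coordinates $t=(t^1,\ldots,t^m)\in V=\K^m$. The derivative in the direction of a vector $x$ is written $\p_x$. In these coordinates Dubrovin's definition \cite{Du} reads as follows.

\begin{de}\label{FM}
A \emph{Frobenius manifold} structure on an open set $U\subset V$ consists of an analytic function $F$, a constant non-degenerate symmetric bilinear form $\eta$, multiplications $(x\circ_ty)^\gamma=c_{\alpha\beta}^\gamma(t)x^\alpha y^\beta$, a constant vector $e$ and an affine vector field $E(t)=Lt+r$, such that for all $t\in U$ and $x,y,z\in V$
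\begin{equation}\label{vector}
(x\circ_ty)\circ_tz=x\circ_t(y\circ_tz)\,,\qquad e\circ_tx=x\,,
\end{equation}
and
\begin{equation}\label{scalar}
\begin{aligned}
\p_x\p_y\p_zF(t)&=\eta(x\circ_ty,z)\,,\\
\p_{E(t)}F(t)&=(3-d)F(t)+Q(t)\,,\\
\eta(Lx,y)+\eta(x,Ly)&=(2-d)\,\eta(x,y)\,.
\end{aligned}
\end{equation}
Here $d$ is a constant and $Q$ is a polynomial of degree at most two.
\end{de}

The first line of \eqref{scalar} determines the multiplication from $F$ and $\eta$, and shows that it is commutative and that $\eta$ is invariant. Equations \eqref{vector} are then the WDVV equations and their normalization. The last two lines of \eqref{scalar} amount to $\mathcal{L}_E(\circ)=\circ$ and $\mathcal{L}_E\eta=(2-d)\eta$.

\begin{ex}\label{trivial}
A Frobenius algebra is itself a Frobenius manifold, called \emph{trivial}, with its own multiplication and with
\[
F(t)=\tfrac16\,\omega(t\,t\,t)\,,\quad \eta(a,b)=\omega(ab)\,,\quad e=1\,,\quad L=\id\,,\quad r=0\,,\quad d=0\,.
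\]
\end{ex}

The tensor product is due to Kaufmann, Kontsevich and Manin \cite{KM,KMK,Ka}. The theorem in \cite{SZ} is established for the following formulation of it, which comes from \cite{Du2}. The original definition will also be checked directly, in Section \ref{secKMK}, so no equivalence between the two is being assumed.

\begin{de}\label{tensor}
A Frobenius manifold with flat coordinates in $V'\otimes V''$ is the \emph{tensor product} of $\M'$ and $\M''$ if:
\begin{itemize}
\item[(i)] $\eta=\eta'\otimes\eta''$ and $e=e'\otimes e''$;
\item[(ii)] at the points $t=t'\otimes e''+e'\otimes t''$ the multiplication is the tensor product of $\circ'_{t'}$ and $\circ''_{t''}$;
\item[(iii)] $d=d'+d''$ and
\[
E(t)=(L'\otimes\id+\id\otimes L''-\id)\,t+r'\otimes e''+e'\otimes r''\,.
\]
\end{itemize}
\end{de}

\subsection{The product with a Frobenius algebra}

Let $p$ be any point of $\M$, and let $U=\{|t^\alpha-p^\alpha|<\rho_\alpha\}$ be a polydisc on which the Taylor series of $F$ converges absolutely. Choose the coordinates so that $e=(1,0,\ldots,0)$. Since $\p_e\p_y\p_zF=\eta(y,z)$, the variable $t^1$ occurs only in terms of degree at most three. Hence we may take $\rho_1=\infty$, and
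\begin{equation}\label{not1}
\text{the derivatives of $F$ of order $\geq3$, and so the $c_{\alpha\beta}^\gamma$, do not involve $t^1$.}
\end{equation}

Let $\|a\|$ be the operator norm of multiplication by $a$, for some norm on $\A$ (on its complexification, if $\K=\mathbb{R}$). Then $\|ab\|\leq\|a\|\,\|b\|$ and $\|1\|=1$.

\begin{de}
The \emph{lift} of a power series $f=\sum_If_I(t-p)^I$, absolutely convergent on $U$, is the $\A$-valued function $\hat f$ given by the same series on
\[
\hat U=\{\,t\in\A^m=V\otimes\A\ :\ \|t^\alpha-p^\alpha\|<\rho_\alpha\ \text{for all }\alpha\,\}\,.
\]
If $f$ also depends polynomially on vectors $x,y,\ldots\in V$, these too are given values in $V\otimes\A$. Vector-valued functions are lifted componentwise.
\end{de}

The lifted series is dominated by $\sum_I|f_I|\prod_\alpha\|t^\alpha-p^\alpha\|^{I_\alpha}$. It therefore converges absolutely and locally uniformly, also for complex $t$. So $\hat f$ is analytic, and such series may be multiplied and differentiated term by term.

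\begin{lem}\label{lift}
Lifting preserves linear combinations, products and directional derivatives, the last meaning that $\p_x\hat f=x^\alpha\,\widehat{\p f/\p t^\alpha}$ for all $x\in V\otimes\A$.
\end{lem}

\begin{proof}
Working term by term, it is enough to consider monomials in $t-p$. For these the assertions follow from the Leibniz rule and the commutativity of $\A$.
\end{proof}

\begin{thm}\label{thmA}
The function $F^\A=\omega(\hat F)$ is the prepotential of a Frobenius manifold on $\hat U$, with metric $\eta^\A=\omega(\hat\eta)$, multiplication $\hc$, unity $\hat e$, Euler field $\hat E$ and the same constant $d$. This manifold is $\M\otimes\A$.
\end{thm}

Written out, the lifted data are
\begin{gather*}
\hat\eta(x,y)=\eta_{\alpha\beta}\,x^\alpha y^\beta\,,\qquad
(x\hc_ty)^\gamma=\hat c_{\alpha\beta}^{\,\gamma}(t)\,x^\alpha y^\beta\,,\\
\hat e=e\otimes1\,,\qquad \hat E(t)=(L\otimes\id)\,t+r\otimes1\,.
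\end{gather*}

\begin{proof}
\underline{The axioms.}
The identities \eqref{vector} and \eqref{scalar} are built from linear combinations, products and directional derivatives. By Lemma \ref{lift} they hold for the lifted data, with $t\in\hat U$ and $x,y,z\in V\otimes\A$. The lift of \eqref{vector} is already the required statement about $\hc$ and $\hat e$. The lift of \eqref{scalar} consists of equations in $\A$. Apply $\omega$ to them. As $\omega$ is linear, it commutes with derivatives, and we obtain
\begin{align*}
\p_x\p_y\p_zF^\A(t)&=\eta^\A(x\hc_ty,z)\,,\\
\p_{\hat E(t)}F^\A(t)&=(3-d)F^\A(t)+\omega(\hat Q(t))\,,\\
\eta^\A(\hat Lx,y)+\eta^\A(x,\hat Ly)&=(2-d)\,\eta^\A(x,y)\,,
\end{align*}
where $\omega(\hat Q)$ has degree at most two. This is \eqref{scalar} for $F^\A$. Finally $\eta^\A(u\otimes a,v\otimes b)=\eta(u,v)\,\omega(ab)$, so $\eta^\A$ is the tensor product of two non-degenerate symmetric forms, and is itself symmetric and non-degenerate.

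\medskip

\noindent\underline{The tensor product.}
In view of Example \ref{trivial}, the formulae for $\eta^\A$, $\hat e$ and $\hat E$ are conditions (i) and (iii). At $t=s\otimes1+e\otimes a$, with $s\in U$ and $a\in\A$, the coordinates $t^2,\ldots,t^m$ are the scalars $s^2,\ldots,s^m$. Thus $\hat c_{\alpha\beta}^{\,\gamma}(t)=c_{\alpha\beta}^\gamma(s)$ by \eqref{not1}, and
\[
(u\otimes b)\hc_t(v\otimes b')=(u\circ_sv)\otimes bb'\,.
\]
This is condition (ii).
\end{proof}

\begin{rem}
The identities just proved persist under analytic continuation, so nothing is lost by starting from a polydisc. If $F$ is entire, one may take $\hat U=V\otimes\A$. If $F=P/R$ is rational, as in the appendix of \cite{SZ}, then $\hat F=\hat P\hat R^{-1}$ is a rational map on $V\otimes\A$, and the identities hold wherever $\hat R$ is invertible. Note also that $L$ was not assumed to be diagonalizable, nor $\A$ to be local or semisimple.
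\end{rem}

\begin{ex}
The multiplication \eqref{P1} has $F=\frac12(t^1)^2t^2+\exp(t^2)$ and $E(t)=(t^1,2)$. Take $\A=\K[\theta]/(\theta^2)$ with $\omega(a+b\theta)=b$, and put $t^1=v^1+v^2\theta$, $t^2=v^3+v^4\theta$. Then
\[
F^\A=\tfrac12(v^1)^2v^4+v^1v^2v^3+v^4\exp(v^3)\,,\qquad
\hat E=v^1\frac{\p}{\p v^1}+v^2\frac{\p}{\p v^2}+2\frac{\p}{\p v^3}\,.
\]
The multiplication on this four-dimensional manifold is \eqref{P1} itself, read in $\A^2$.
\end{ex}

\subsection{The original definition of the product}\label{secKMK}

This subsection is a supplement for the reader who prefers the definition of \cite{KM,KMK} to Definition \ref{tensor}.

A genus-zero cohomological field theory on $(V,\eta)$ is a family of $S_k$-equivariant linear maps $I_k:V^{\otimes k}\to H^*(\overline{M}_{0,k},\K)$, $k\geq3$, subject to a splitting axiom: on each boundary divisor $\overline{M}_{0,k_1+1}\times\overline{M}_{0,k_2+1}$ the map $I_k$ restricts to $I_{k_1+1}\otimes I_{k_2+1}$, with the two arguments at the node contracted by $\eta^{-1}$. By \cite{KM,KMK}, a Frobenius manifold with a base point $s$ has exactly one such family for which
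\[
\int_{\overline{M}_{0,k}}I_k(v_1,\ldots,v_k)=\p_{v_1}\cdots\p_{v_k}F(s)\,.
\]
The tensor product of two pointed manifolds is \emph{defined} by the family $I'_k\cup I''_k$. Its metric, unity and Euler field are those of (i) and (iii), see \cite{Ka}. (Since $L'e'=e'$ and $L''e''=e''$, formula (iii) keeps its form when the three origins are moved to $s'$, $s''$ and $s'\otimes e''+e'\otimes s''$.) The calculation below is essentially the genus-zero part of \cite[\S2.3]{CMS}.

\begin{prop}
The germ defined by $F^\A$ at $s\otimes1+e\otimes a$ is the tensor product, in this sense, of $(\M,s)$ and $(\A,a)$.
\end{prop}

\begin{proof}
The degree-zero classes $I''_k(a_1,\ldots,a_k)=\omega(a_1\cdots a_k)$ obey the splitting axiom, because $\sum_i\omega(b\,e_i)e^i=b$ for all $b\in\A$. Their integrals are $\omega(a_1a_2a_3)$ for $k=3$ and zero for $k>3$, so they form the family of $(\A,a)$. Hence, for $k\geq 3$, the derivative of the product prepotential along $v_1\otimes a_1,\ldots,v_k\otimes a_k$ at the base point is
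\[
\p_{v_1}\cdots\p_{v_k}F(s)\ \omega(a_1\cdots a_k)\,.
\]
By Lemma \ref{lift} the corresponding derivative of $F^\A$ is $\omega(\hat f\,a_1\cdots a_k)$, where $f=\p_{v_1}\cdots\p_{v_k}F$. The two agree, since $\hat f(s\otimes1+e\otimes a)=f(s)$ by \eqref{not1}.
\end{proof}

\section{Topological Quantum Field Theories over $\A$}\label{secTQFT}

\subsection{The axioms}

A point of the big phase space is a sequence $t=(t_0,t_1,\ldots)$ of vectors in $V$, and the prepotentials $\F_g$ are power series, formal or convergent, in the components $t^\alpha_N$. Correlators are their directional derivatives. Put $\tilde t_N=t_N-\delta_{N,1}e$. The string and dilaton vector fields are
\[
\mathcal{S}(t)=-(\tilde t_1,\tilde t_2,\ldots)\,,\qquad \mathcal{D}(t)=-(\tilde t_0,\tilde t_1,\ldots)\,.
\]
For a sequence $x$ write $x^+=(0,x_0,x_1,\ldots)$, and identify $v\in V$ with the primary direction $(v,0,0,\ldots)$.

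The topological recursion relation is quadratic in $\F_0$. To make it linear we again keep a vector-valued object as separate data. This time it is the primary gradient $\Phi(t)\in V$, which is determined by
\begin{equation}\label{grad}
\p_v\F_0=\eta(\Phi,v)\qquad\text{for all }v\in V\,.
\end{equation}

\begin{de}
The series $\F_g$ define a \emph{Topological Quantum Field Theory} (TQFT), with metric $\eta$, unity $e$ and constant $\chi$, if
\begin{equation}\label{TQFT}
\begin{aligned}
\p_{\mathcal{S}(t)}\F_g&=\tfrac12\,\delta_{g,0}\,\eta(t_0,t_0)\,,\\
\p_{\mathcal{D}(t)}\F_g&=(2g-2)\F_g-\tfrac1{24}\,\delta_{g,1}\,\chi\,,\\
\p_{x^+}\p_y\p_z\F_0&=\eta(\p_x\Phi,\p_y\p_z\Phi)
\end{aligned}
\end{equation}
for all sequences $x,y,z$ with finitely many non-zero terms.
\end{de}

These are the three axioms used in \cite{SZ}. Indeed $\Phi^\mu=\eta^{\mu\nu}\p\F_0/\p t_0^\nu$, so the right-hand side of the last line is $\langle\langle x\,\gamma_\mu\rangle\rangle_0\langle\langle\gamma^\mu\,y\,z\rangle\rangle_0$ in the notation of that paper.

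\subsection{The lifted theory}

Formal series are lifted monomial by monomial, with $t_N\in V\otimes\A$. The lift of a monomial has the same degree in each $\A$-valued variable $t^\alpha_N$ as the monomial had in the scalar one. So each coefficient of $\hat f$ comes from a single coefficient of $f$. Consequently Lemma \ref{lift} holds for formal series, and lifting commutes with the sums over $N$ in \eqref{TQFT}, which are finite in each coefficient. Absolute convergence on a polydisc, if it holds, is inherited by the same estimate as before.

\begin{thm}\label{thmB}
If the $\F_g$ define a TQFT on $V$, then the $\F_g^\A=\omega(\hat\F_g)$ define a TQFT on $V\otimes\A$, with metric $\eta^\A$, unity $e\otimes1$ and constant $\chi\,\omega(1)$. Its string and dilaton vector fields are $\hat{\mathcal{S}}$ and $\hat{\mathcal{D}}$.
\end{thm}

\begin{proof}
The lift of $\tilde t_N$ is $t_N-\delta_{N,1}\,e\otimes1$, so $\hat{\mathcal{S}}$ and $\hat{\mathcal{D}}$ are the string and dilaton fields of $V\otimes\A$. Lift \eqref{grad} and \eqref{TQFT}, and apply $\omega$. These equations are linear in $(\F_g,\eta,\chi)$, so the result is the same equations for $(\F^\A_g,\eta^\A,\chi\,\omega(1))$, with $\hat\Phi$ in place of $\Phi$. The first of them says that $\hat\Phi$ is the primary gradient of $\F_0^\A$ for the non-degenerate metric $\eta^\A$. The other three are then the axioms.
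\end{proof}

\section{Conclusions}

In both proofs the vector-valued objects are lifted without any reference to $\omega$, and the identities for the scalar-valued ones use only its linearity. The Frobenius property of $\A$ is needed at a single point, to make $\eta^\A$ non-degenerate.

Structures without a metric therefore need only the first of the two steps. An example is the statement, made without proof in \cite[\S6]{SZ}, that an analytic $F$-manifold lifts to an $F$-manifold (for tangent bundles see also David \cite{Da}). Commutativity, associativity and the unity lift as above. The Hertling--Manin condition \cite{HM},
\[
\mathcal{L}_{X\circ Y}(\circ)=X\circ\mathcal{L}_Y(\circ)+Y\circ\mathcal{L}_X(\circ)\,,
\]
is tensorial, and so may be tested on constant vector fields. Since $[X,Y]=\p_XY-\p_YX$, it is then an identity built from sums, products and directional derivatives, and Lemma \ref{lift} carries it over to $V\otimes\A$.

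\end{document}
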